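\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amsthm,amssymb,hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\CC}{\mathcal C}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\tr}{{\rm tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Abel--Jacobi maps and motives of surfaces]{On Abel--Jacobi maps of threefolds\\ and motives of surfaces}
\author{Claude}
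\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider families of surfaces that are swept out by curves which keep their moduli while the surface moves. Complete intersections and K3 surfaces of every degree give such families. For them we reduce the Hodge conjecture and Bloch's conjecture for correspondences to Jacobi inversion and Abel's theorem on certain explicit threefolds. It follows that \emph{if the Abel--Jacobi map of threefolds has the expected kernel and image on algebraically trivial cycles, then every projective K3 surface has a motive of abelian type}. The expectation about the image alone implies the Hodge conjecture for the product of a very general complete intersection surface with an arbitrary surface.
\end{abstract}

\keywords{Algebraic cycles, Chow groups, finite-dimensional motives, Abel--Jacobi map, coniveau filtration}
\subjclass{14C15, 14C25, 14C30, 14J28.}

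\maketitle

\section{Introduction}

\subsection{Background}
The transcendental motive of a smooth complex projective surface should be governed by its Hodge structure. Every morphism of Hodge structures should come from a correspondence (Hodge). A correspondence that kills the holomorphic $2$-forms should kill the Albanese kernel (Bloch). For a K3 surface these two statements, applied to the Kuga--Satake construction, imply that the motive is of abelian type, and hence finite-dimensional in the sense of Kimura \cite{Kim}.

The main tool for the second statement is Voisin's method of spreading out \cite{V0,V1,V8}. Laterveer, Nagel and Peters \cite{LNP} extended it to complete intersections in varieties with finite-dimensional motive. The method needs control of the Chow groups of the fibered square of a family, for instance through rational connectedness \cite{V8}. For K3 surfaces of large degree there is no such control, as their moduli spaces are of general type \cite{GHS}. Moreover, the method takes the existence of the relevant cycles as a hypothesis.

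A recent preprint \cite{OAI1} proves Bloch's conjecture for surfaces with $p_g=0$, but does not treat correspondences on surfaces with $p_g>0$. Finite-dimensionality is known for special K3 surfaces, such as those of Picard number at least $19$ \cite{P} and infinitely many families of generic Picard number $16$ \cite{FF}. An announced proof that the Kuga--Satake correspondence is always algebraic has been withdrawn \cite{OAI2}; see also \cite{LS}.

We relate these questions to two properties of a smooth projective threefold $Z$. They are the analogues of the theorems of Abel and Jacobi for curves.
\begin{itemize}
\item $\Ab(Z)$: the Abel--Jacobi map is injective on the group $A^2_{\rm alg}(Z)$ of algebraically trivial $1$-cycles with rational coefficients.
\item $\Jac(Z)$: every sub-Hodge structure of $H^3(Z)$ without $(3,0)$-part is contained in $N^1H^3(Z)$, the space of classes supported on a divisor.
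\end{itemize}
The Bloch--Beilinson conjectures \cite{J} predict $\Ab(Z)$ whenever $h^{2,0}(Z)=0$. For $Z=S\times\PP^1$ this is Bloch's conjecture for $p_g(S)=0$. The property $\Jac(Z)$ is the generalized Hodge conjecture \cite{Gro} for $Z$. Both hold if $A_0(Z)$ is supported on a curve \cite{BS}, and both are open in general.

\subsection{Set up and results}
A family of surfaces is \emph{swept out by constant curves} if, roughly speaking, a general point of a general member lies on a curve that deforms trivially along some non-trivial one-parameter deformation of the surface (Definition~\ref{def:swept}). The examples are:
\begin{itemize}
\item complete intersections, where the curve is the base locus of a pencil;
\item surfaces covered by genus one curves of varying moduli, where one fixes the $j$-invariant and lets the surface move. By a theorem of Chen and Gounelas \cite{CG} this includes all K3 surfaces.
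\end{itemize}
The one-parameter deformations have threefolds as total spaces. Theorem~\ref{main1} says that a morphism from the $H^2$ of any second family of surfaces to the transcendental part of such a family is algebraic if and only if one specific instance of $\Jac$ holds. Theorem~\ref{main2} derives Bloch's conjecture for relative correspondences from $\Ab$. They have the following consequences.

\begin{thm}[=Theorem~\ref{thm:K3}]
Suppose that $\Ab(Z)$ holds for all threefolds with $h^{2,0}(Z)=0$. Then Bloch's conjecture holds for all self-correspondences of every projective K3 surface not defined over $\overline\QQ$. If, moreover, $\Jac(Z)$ holds for all threefolds, then every projective K3 surface has a Chow motive of abelian type.
\end{thm}

\begin{thm}[=Theorem~\ref{thm:ci}(1)]
Suppose that $\Jac(Z)$ holds for all threefolds. Let $X$ be a very general complete intersection surface in a variety $M$ with $h^{1,0}(M)=h^{2,0}(M)=0$. Then the Hodge conjecture holds for $X\times Y$, for every surface $Y$.
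\end{thm}

When $H^2(X)$ comes from abelian varieties, a statement like the last one is formal (Remark~\ref{rmk:KS}). The point is that no such assumption is made here.

These two theorems are conditional. We have not been able to prove $\Ab$ or $\Jac$ for the threefolds that occur, so the paper falls short of giving new unconditional examples of finite-dimensional motives. What it proves are the reductions.

The proof of Theorem~\ref{main1} is a variant of the normal function method of Poincar\'e and Lefschetz, which Zucker \cite{Z1} combined with Jacobi inversion on threefolds to treat cubic fourfolds. Here we use a parameter space with two fibrations. A cycle is constructed along the first and then read off along the second. The passage between fibers and total spaces follows \cite{V0,LNP}.

\begin{notation*}
Varieties are defined over $\C$. Cohomology and the Chow groups $A^*$ have $\QQ$-coefficients, and Tate twists are suppressed. A \emph{family} is a smooth projective morphism onto a smooth connected quasi-projective variety. A map between cohomology groups is \emph{algebraic} if a correspondence induces it.

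A surface $X$ is \emph{regular} if it is connected and $H^1(X)=0$. In that case $H^2_\tr(X)$ is the orthogonal complement of the divisor classes. It is the cohomology of the motive $t(X)=(X,\pi^\tr)$, where
\[
\pi^\tr=\Delta_X-o\times X-X\times o-\textstyle\sum_i D_i\times D_i^\vee .
\]
Here $o\in X$ is a point and $(D_i)$, $(D_i^\vee)$ are dual bases of $A^1(X)$. The projector $\pi^\tr$ acts as the identity on $A_0^{\rm hom}(X)$.
\end{notation*}

\section{Preliminaries}

\subsection{Correspondences on surfaces}

\begin{lemma}\label{lem:inverse}
Let $X$ be a regular surface and $\Sigma$ a smooth projective variety of dimension $n\ge2$ with ample class $L$. Let $\iota:H^2(X)\to H^2(\Sigma)$ be algebraic and injective on $H^2_\tr(X)$. Then $\theta=\pi^\tr\circ{}^t\iota\circ L^{n-2}\circ\iota$ is invertible on $H^2_\tr(X)$, and $\iota|_{H^2_\tr(X)}$ has an algebraic left inverse $H^2(\Sigma)\to H^2_\tr(X)$.
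\end{lemma}

\begin{proof}
The Hodge structure $\iota(H^2_\tr(X))$ has no non-zero Hodge classes, so it is primitive. By the Hodge--Riemann relations the form $\int_\Sigma L^{n-2}\iota(v)\iota(w)$ is non-degenerate on $H^2_\tr(X)$, which means that $\theta$ is invertible. By Cayley--Hamilton its inverse is a polynomial in $\theta$.
\end{proof}

\begin{lemma}\label{lem:BS}
Let $X$ be a regular surface and $\Gamma\in A^2(X\times X)$. If $\Gamma_*A_0(X)$ is supported on a curve, then $\Gamma_*A_0^{\rm hom}(X)=0$ and $\pi^\tr\circ\Gamma\circ\pi^\tr=0$.
\end{lemma}

\begin{proof}
By the Bloch--Srinivas argument \cite{BS}, \cite[Theorem 10.19]{Vbook}, $\Gamma$ is a sum of cycles supported on $X\times D$ and on $D\times X$ for some curve $D\subset X$. These come from divisors on the product of $X$ with the normalization of $D$. As $H^1(X)=0$, such divisors are pulled back from the factors. So $\Gamma$ is a sum of external products, and both assertions follow.
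\end{proof}

\subsection{Coniveau one in degree three}

\begin{lemma}\label{lem:N1}
Let $Z$ be a smooth projective threefold, $C$ a smooth projective curve and $\mu:H_1(C)\to H^3(Z)$ a morphism of Hodge structures. If the image of $\mu$ vanishes outside a divisor $D\subset Z$, then $\mu$ is induced by a cycle in $A^2(C\times Z)$ supported on $C\times D$.
\end{lemma}

\begin{proof}
Let $\widetilde D\to D$ be a desingularization. The kernel of $H^3(Z)\to H^3(Z\setminus D)$ is the image of the Gysin map from $H^1(\widetilde D)$. By semisimplicity, $\mu$ lifts to a morphism $H_1(C)\to H^1(\widetilde D)$. This is the class of a divisor on $C\times\widetilde D$, which we push forward.
\end{proof}

\begin{remark}\label{rmk:KS}
The following consequence is well known; compare \cite{vG}. Let $S$ be a surface and $A$ an abelian variety, and suppose that $\Jac(S\times C)$ holds for all curves $C$. Then every Hodge class in $H^2(S)\otimes H^1(A)\otimes H^1(A)$ is algebraic. Indeed, $H^1(A)$ is a direct summand of some $H^1(C)$, with algebraic inclusion and projection. So the class may be viewed in $H^3(S\times C)\otimes H^1(C)$, and Lemma~\ref{lem:N1} applies.
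\end{remark}

\subsection{Families}
We need four standard facts. All variations of Hodge structure below are obtained from families by tensor operations and passage to direct summands.
\begin{enumerate}
\item[(F1)] If a flat cohomology class is algebraic on the very general fiber of a family, then it is induced by a cycle on the total space, and so it is algebraic on every fiber. If a cycle on the total space is rationally trivial on the very general fiber, then it is so on every fiber. See \cite{V0}, \cite[Appendix A]{LNP} and \cite[Chapter 10]{Vbook}.
\item[(F2)] The vectors with finite monodromy orbit form a subvariation with flat Hodge decomposition \cite[\S4]{D2}. The Hodge classes at a very general point form the stalk of a subvariation with finite monodromy.
\item[(F3)] For a family $g:\YY\to U$ over an affine curve there are exact sequences
\[
0\to H^1(U,R^kg_*\QQ)\to H^{k+1}(\YY)\to H^0(U,R^{k+1}g_*\QQ)\to0 .
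\]
The induced mixed Hodge structure on the first term is functorial in the variation $R^kg_*\QQ$. See \cite{Z2} and \cite[Chapter 14]{PS}.
\item[(F4)] The locus of Hodge classes of a variation is a countable union of algebraic varieties, each finite over the base \cite{CDK}.
\end{enumerate}

\section{Families swept out by constant curves}

Let $f:\XX\to B$ be a family of regular surfaces $X_b$. Let $\VV\subset R^2f_*\QQ$ be the subvariation whose stalk $V_b$ at a very general point is $H^2_\tr(X_b)$. A subscript denotes base change.

\begin{definition}\label{def:swept}
The family $f$ is \emph{swept out by constant curves} if there are a family $\pi:\CC\to T$ of connected curves $C_t$, a smooth connected variety $\Omega$ with dominant morphisms
\[
T\xleftarrow{\ \alpha\ }\Omega\xrightarrow{\ \beta\ }B,
\]
and a $B$-morphism $e:\CC_\Omega\to\XX$ such that:
\begin{enumerate}
\item $e$ is dominant and does not contract the general fiber of $\CC_\Omega\to\Omega$;
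\item for very general $t$ the fiber $U_t=\alpha^{-1}(t)$ is a curve, and no non-zero vector of $\VV$ has finite orbit under the fundamental group of a component of $U_t$.
\end{enumerate}
\end{definition}

After shrinking $\Omega$ and $T$, we always assume that $\alpha$ is smooth and is a topological fiber bundle whose fibers are affine curves, possibly disconnected. The conditions are preserved by a dominant base change $T'\to T$ and by a generically finite dominant base change $B'\to B$. In either case one replaces $\Omega$ by a suitable open subset of a component of the fiber product dominating $\Omega$.

Let $g:\YY\to B$ be a second family of surfaces, not necessarily regular. For $t\in T$ and $U=U_t$, let $Z_t$ be a smooth projective compactification of the threefold $\YY_U$ whose boundary is a divisor.

Let $\psi:R^2g_*\QQ\to\VV\subset R^2f_*\QQ$ be a morphism of variations. Over $U$, the graph of $e$ is a cycle of codimension $2$ on $C_t\times\XX_U$. Since $R^3f_*\QQ=0$, (F3) gives a morphism of mixed Hodge structures
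\[
\mu_t:\ H_1(C_t)\longrightarrow H^3(\XX_U)=H^1(U,R^2f_*\QQ)\xrightarrow{\ {}^t\psi\ }H^1(U,R^2g_*\QQ)\subset H^3(\YY_U).
\]
Its image is pure of weight $3$, so $\mu_t$ lifts to a morphism of Hodge structures $\bar\mu_t:H_1(C_t)\to H^3(Z_t)$. We put
\[
H_t(\psi)=\operatorname{Im}\bar\mu_t\subset H^3(Z_t).
\]
This Hodge structure has no $(3,0)$-part. It lies in $N^1H^3(Z_t)$ exactly when the image of $\mu_t$ vanishes on a dense open subset of $\YY_U$, a condition independent of our choices.

\section{The main results}

Throughout this section $f:\XX\to B$ is swept out by constant curves.

\begin{theorem}\label{main1}
For $g$ and $\psi$ as above, the following are equivalent:
\begin{enumerate}
\item[(i)] $\psi_b:H^2(Y_b)\to H^2(X_b)$ is algebraic for every $b\in B$;
\item[(ii)] $H_t(\psi)\subset N^1H^3(Z_t)$ for very general $t\in T$.
\end{enumerate}
\end{theorem}

\begin{proof}
The K\"unneth projectors of a surface are algebraic. So if (i) holds, then by (F1) ${}^t\psi$ is induced by a relative correspondence. Composing it with the graph of $e$, we see that $\mu_t$ is induced by a $2$-dimensional cycle on $C_t\times\YY_U$. Its support projects into a divisor of $\YY_U$, whence (ii).

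Now assume (ii).

\smallskip\noindent{\it Step 1. Spreading out.}
Let $k\subset\C$ be a countable algebraically closed field over which $f,g,\pi,\alpha,\beta,e$ are defined. Choose $t$ as in (ii) and generic over $k$. By Lemma~\ref{lem:N1}, $\mu_t$ is induced by a cycle $\gamma_t\in A^2(C_t\times\YY_{U_t})$.

This cycle is defined over a finitely generated extension of $k(t)$ inside $\C$. That extension is the function field of a smooth $k$-variety dominating $T$, and it comes with a generic complex point over $t$. After this base change and shrinking, we may assume that $\gamma_t$ is the restriction of a cycle
\[
\gamma\in A^2(\CC_\Omega\times_\Omega\YY_\Omega).
\]
We write $U=U_t$ from now on.

\smallskip\noindent{\it Step 2. An invariant.}
Put $\EE=R^1\pi_*\QQ$. By \cite{D1} there are isomorphisms
\[
Rg_*\QQ\cong\textstyle\bigoplus_i R^ig_*\QQ[-i]\ \text{ on } B,\qquad R\pi_*\QQ\cong\bigoplus_j R^j\pi_*\QQ[-j]\ \text{ on } T
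\]
that induce the identity on cohomology sheaves. They decompose $H^4(\CC_\Omega\times_\Omega\YY_\Omega)$, compatibly with restriction to subvarieties of $\Omega$. Let
\[
\nu(\gamma)\in H^1(\Omega,\alpha^*\EE\otimes\beta^*R^2g_*\QQ)=H^1\bigl(\Omega,\mathcal{H}om(\beta^*R^2g_*\QQ,\alpha^*\EE)\bigr)
\]
be the corresponding component of $[\gamma]$. Define $\nu(e)$ in the same way from $f$ and the graph of $e$. By (F3), these classes have the following descriptions along the two fibrations, up to universal signs.
\begin{enumerate}
\item[(a)] Over $U$ the total space is $C_t\times\YY_U$. The restriction $\nu(\gamma)|_U$ is the map $H_1(C_t)\to H^1(U,R^2g_*\QQ)$ induced by $\gamma_t$. The same holds for $e$.
\item[(b)] Over a smooth affine curve $D\subset\beta^{-1}(b)$ the total space is $\CC_D\times Y_b$. Let $y\in H^2(Y_b)$ be such that $\gamma^*y\in H^2(\CC_D)$ has degree zero on the fibers. Then $\gamma^*y\in H^1(D,\alpha^*\EE)$ is the value of $\nu(\gamma)|_D$ on $y$. The same holds for $e$.
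\end{enumerate}
By (a) and the choice of $\gamma_t$, the classes $\nu(\gamma)$ and $\nu(e)\circ\psi$ agree on $U$.

\smallskip\noindent{\it Step 3. From $U$ to $\Omega$.}
For very general $b$, let $W_b\subset H^2(Y_b)$ be the sum of the images of all morphisms of Hodge structures $V_b\to H^2(Y_b)$. By (F2), $W_b$ is the stalk of a subvariation $\WW$, which on a finite \'etale cover of $B$ is a quotient of a direct sum of copies of $\VV$.

Put $\mathbb L=\mathcal{H}om(\beta^*\WW,\alpha^*\EE)$. The local system $\alpha^*\EE$ is constant on $U$ and $\VV$ is self-dual. So condition (2) of Definition~\ref{def:swept} gives $H^0(U,\mathbb L)=0$. Since $\alpha$ is a fiber bundle over a connected base, $\alpha_*\mathbb L=0$, and the Leray spectral sequence yields injections
\[
H^1(\Omega,\mathbb L)\hookrightarrow H^0(T,R^1\alpha_*\mathbb L)\hookrightarrow H^1(U,\mathbb L).
\]
Together with Step 2 this proves
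\begin{equation}\label{eq:nu}
\nu(\gamma)|_\WW=\nu(e)\circ\psi|_\WW\quad\text{in }H^1(\Omega,\mathbb L).
\end{equation}

\smallskip\noindent{\it Step 4. Restriction to a fiber of $\beta$.}
Let $b$ be very general. By condition (1) there is a smooth connected affine curve $D\subset\beta^{-1}(b)$ such that $e:\CC_D\to X_b$ is dominant. Choose a smooth projective surface $\Sigma\supset\CC_D$ to which $e$ extends as a morphism $\bar e$. Extend the restriction of $\gamma$ to a cycle $\bar\gamma$ on $\Sigma\times Y_b$. We claim that
\begin{equation}\label{eq:sigma}
\bar\gamma^*=\bar e^{\,*}\circ\psi_b\quad\text{as maps }W_b\to H^2(\Sigma).
\end{equation}
Both sides are morphisms of Hodge structures, and $W_b$ has no non-zero Hodge classes. Hence both take values in the orthogonal complement of the divisor classes of $\Sigma$. Classes in this complement have degree zero on the fibers of $\CC_D\to D$, and the complement injects into $H^2(\CC_D)$. So \eqref{eq:sigma} follows from \eqref{eq:nu} and (b).

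The map $\bar e^{\,*}$ is injective because $\bar e$ is surjective. Let $\rho:H^2(\Sigma)\to V_b$ be the algebraic left inverse given by Lemma~\ref{lem:inverse}. By \eqref{eq:sigma}, $\rho\circ\bar\gamma^*$ and $\psi_b$ agree on $W_b$. A sub-Hodge structure complementary to $W_b$ has no simple factor in common with $V_b$, so both maps vanish on it. Thus $\psi_b=\rho\circ\bar\gamma^*$ is algebraic. By (F1) this extends to all $b$.
\end{proof}

We now take $\YY=\XX$, so that $Z_t$ compactifies $\XX_{U_t}$.

\begin{theorem}\label{main2}
We have $h^{2,0}(Z_t)=0$ for all $t\in T$. Suppose that $\Ab(Z_t)$ holds for all $t$. If $\Gamma\in A^2(\XX\times_B\XX)$ is fiberwise homologically trivial, then $\Gamma_b$ acts as zero on $A_0^{\rm hom}(X_b)$ for every $b\in B$.
\end{theorem}

\begin{proof}
Fix $t$ and put $U=U_t$. As $\alpha$ is a fiber bundle, condition (2) holds for this $t$.

\smallskip\noindent{\it Step 1. Vanishing of $h^{2,0}$.}
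A holomorphic $2$-form on $Z_t$ restricts on the fibers to a flat section of $\VV_\C$ over $U$, which is zero by (2). The form therefore defines a section of $\Omega^1_U\otimes f_*\Omega^1_{\XX_U/U}$. This sheaf is zero because the fibers are regular.

\smallskip\noindent{\it Step 2. Applying Abel's theorem.}
Let $\gamma\in A^2(C_t\times\XX_U)$ be the composition of the graph of $e$ with $\Gamma$. The correspondence $\Gamma$ acts as zero on $R^2f_*\QQ$, and hence on $H^3(\XX_U)=H^1(U,R^2f_*\QQ)$. So $\gamma$ induces the zero map $H_1(C_t)\to H^3(\XX_U)$.

Extend $\gamma$ to a cycle $\bar\gamma$ on $C_t\times Z_t$. By Lemma~\ref{lem:N1} we can modify $\bar\gamma$ by a cycle supported over the boundary of $Z_t$ so that it induces the zero map $H_1(C_t)\to H^3(Z_t)$. For $z\in A_0^{\rm hom}(C_t)$, the cycle $\bar\gamma_*z$ is then algebraically trivial and has trivial Abel--Jacobi invariant. By $\Ab(Z_t)$ it is zero. Restricting to the fiber over $\omega\in U$, we find
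\begin{equation}\label{eq:kill}
\Gamma_{b*}\,e_{\omega*}\,z=0\quad\text{in }A_0(X_b),\qquad b=\beta(\omega),
\end{equation}
where $e_\omega:C_t\to X_b$ is the restriction of $e$. As $t$ was arbitrary, \eqref{eq:kill} holds for all $\omega\in\Omega$.

\smallskip\noindent{\it Step 3. Conclusion.}
Let $b$ be general and fix an ample curve $H\subset X_b$. By condition (1), a general point $x\in X_b$ lies on one of the curves $e_\omega(C_{\alpha(\omega)})$. This curve meets $H$ in a point $x'$, and \eqref{eq:kill} gives $\Gamma_{b*}x=\Gamma_{b*}x'$. General points generate $A_0(X_b)$. So $\Gamma_{b*}A_0(X_b)=\Gamma_{b*}A_0(H)$ is supported on a curve, and Lemma~\ref{lem:BS} gives the assertion for $b$.

For the remaining $b$, apply (F1) to the cycles $\Gamma_*(x-x')$ parametrized by $(x,x')\in\XX\times_B\XX$.
\end{proof}

\begin{remark}
Theorem~\ref{main2} imposes no condition on the birational type of $B$. It also uses the Abel--Jacobi map only on algebraically trivial cycles, so no assumption on Griffiths groups is involved.
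\end{remark}

\section{Examples}

\subsection{Complete intersections}
Let $M$ be a smooth connected projective variety of dimension $r+2\ge3$ with $h^{1,0}(M)=h^{2,0}(M)=0$, for instance one with trivial Chow groups. Let $L_1,\dots,L_r$ be very ample line bundles. Let $f:\XX\to B\subset\prod|L_i|$ be the family of smooth complete intersections, which are regular surfaces.

\begin{proposition}\label{prop:ci}
The family $f$ is swept out by constant curves.
\end{proposition}

\begin{proof}
Let $T$ parametrize general members of $|L_1|,\dots,|L_{r-1}|$ together with a general pencil in $|L_r|$. The former cut out a smooth threefold, on which the latter is a Lefschetz pencil. Let $C_t$ be its base curve and $U_t$ the curve parametrizing its smooth members. The inclusions of $C_t$ in these members define $e$, and condition (1) is clear.

If $p_g(X_b)=0$, then $\VV=0$ and condition (2) is empty. Otherwise the variable cohomology, which contains $\VV$, has at least two Hodge types. By Picard--Lefschetz theory $\pi_1(U_t)$ acts absolutely irreducibly on it \cite[\S3.2]{Vbook}. If a non-zero vector had finite orbit, then all vectors would. The Hodge decomposition would then be flat by (F2), contradicting irreducibility.
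\end{proof}

\begin{theorem}\label{thm:ci}
Let $X$ be a very general member of $f$.
\begin{enumerate}
\item If $\Jac(Z)$ holds for all threefolds, then the Hodge conjecture holds for $X\times Y$ for every smooth projective surface $Y$.
\item If $\Ab(Z)$ holds for all threefolds with $h^{2,0}(Z)=0$, then every $\Gamma\in A^2(X\times X)$ that kills $H^{2,0}(X)$ kills $A_0^{\rm hom}(X)$.
\item Under both hypotheses, $t(X)$ is a direct summand of $h(Y)$ for every surface $Y$ such that $H^2(Y)$ contains the Hodge structure $H^2_\tr(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with an observation. Let $B'\to B$ be dominant, with $B'$ smooth and connected, and let $b'\in B'$. A general complete intersection through $b'$ of dimension $\dim B$ is generically finite and dominant over $B$. By Proposition~\ref{prop:ci}, the pull-back of $f$ to a desingularization of it is swept out by constant curves. So, in studying the fiber over $b'$, we may assume that $\XX_{B'}\to B'$ itself has this property.

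(1) Since $X$ is regular, it suffices to show that every morphism of Hodge structures $\psi:H^2(Y)\to H^2_\tr(X)$ is algebraic. All surfaces occur in countably many families $g:\YY\to N$. For each of these, consider the locus of Hodge classes of $\mathcal{H}om(R^2g_*\QQ,\VV)$ over $N\times B$. By (F4) we obtain countably many irreducible varieties. As $X$ is very general, it lies outside the images of those that do not dominate $B$. Hence $\psi$ extends to a morphism of variations over some smooth connected $B'$ dominating $B$. Now use the observation and Theorem~\ref{main1}.

(2) The kernel of $\Gamma_*$ on $H^2_\tr(X)$ is a sub-Hodge structure containing $H^{2,0}(X)$, so it is everything. Thus $\Gamma\circ\pi^\tr$ is homologically trivial, and it acts like $\Gamma$ on $A_0^{\rm hom}(X)$. Since $X$ is generic over a countable field of definition of $f$, this cycle spreads out over some $B'$ dominating $B$. Now use the observation and Theorem~\ref{main2}.

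(3) By (1) and Lemma~\ref{lem:inverse} there are morphisms $t(X)\to h(Y)\to t(X)$ whose composition is the identity in cohomology. By (2) and Lemma~\ref{lem:BS} it is the identity of $t(X)$.
\end{proof}

\subsection{Surfaces covered by curves of genus one}

\begin{proposition}\label{prop:elliptic}
Let $f:\XX\to B$ be a family of regular surfaces over a curve. Suppose that no non-zero vector of $\VV$ has finite monodromy orbit, and that the geometric generic fiber is covered by a non-isotrivial family of curves of geometric genus one. Then $f$ is swept out by constant curves.
\end{proposition}

\begin{proof}
We spread out a one-parameter covering family. This gives a smooth connected surface $\Omega$, a dominant morphism $\beta:\Omega\to B$ and a family $\mathcal E\to\Omega$ of genus one curves, with a $B$-morphism $e:\mathcal E\to\XX$ satisfying condition (1). The $j$-invariant is non-constant along the general fiber of $\beta$.

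After replacing $\Omega$ by an \'etale cover of an open subset, $\mathcal E$ acquires a section and a level $3$ structure. It is then the pull-back of the universal curve $\CC\to T$ under a morphism $\alpha$ to the modular curve $T$ of level $3$. The map $(\alpha,\beta):\Omega\to T\times B$ is dominant, hence generically finite. So for general $t$, every component of $U_t$ dominates $B$, and its fundamental group has image of finite index in $\pi_1(B)$. This gives condition (2).
\end{proof}

Thus Theorems~\ref{main1} and \ref{main2} apply to such families of elliptic surfaces with non-constant $j$-invariant, whatever their geometric genus. In this case the Hodge structure $H_t(\psi)$ has rank at most $2$.

\subsection{K3 surfaces}

\begin{proposition}\label{prop:K3}
A family of K3 surfaces over a curve with non-constant period map is swept out by constant curves.
\end{proposition}

\begin{proof}
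Chen and Gounelas \cite{CG} proved that every complex projective K3 surface contains a curve of geometric genus one that moves in a non-isotrivial family. This applies to the geometric generic fiber, since $\overline{\C(B)}$ is isomorphic to $\C$ as a field.

For very general $b$ the Hodge structure $V_b$ is simple. By (F2), either no non-zero vector has finite orbit or the Hodge decomposition of $\VV$ is flat. The latter is excluded by hypothesis, so Proposition~\ref{prop:elliptic} applies.
\end{proof}

\begin{theorem}\label{thm:K3}
Suppose that $\Ab(Z)$ holds for all threefolds with $h^{2,0}(Z)=0$. Let $S$ be a projective K3 surface.
\begin{enumerate}
\item If $S$ is not defined over $\overline\QQ$, then every $\Gamma\in A^2(S\times S)$ that kills $H^{2,0}(S)$ kills $A_0^{\rm hom}(S)$.
\item Suppose in addition that $\Jac(Z)$ holds whenever $Z$ is the product of a K3 surface and a curve. Then, whatever the field of definition of $S$, the motive $t(S)$ is a direct summand of the motive of an abelian variety. In particular $h(S)$ is finite-dimensional.
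\end{enumerate}
\end{theorem}

\begin{proof}
(1) As before, we may replace $\Gamma$ by the homologically trivial cycle $\Gamma\circ\pi^\tr$. Spread out the pair $(S,\Gamma)$ over a smooth connected $\overline\QQ$-variety. The period map is non-constant. Otherwise, by the Torelli theorem, $S$ would be isomorphic to the fiber over a $\overline\QQ$-point. Restrict to a general curve through the point corresponding to $S$, and apply Proposition~\ref{prop:K3} and Theorem~\ref{main2}.

(2) Put $S$ in a family $\XX\to B$ over a curve with non-constant period map. After a finite \'etale base change, the Kuga--Satake construction \cite{D3,vG} gives an abelian scheme $a:\mathcal A\to B$ and an embedding of variations
\[
\kappa:\VV\hookrightarrow R^1a_*\QQ\otimes R^1a_*\QQ .
\]
Extend $\kappa$ by zero on $\VV^\perp$. It is fiberwise algebraic by Remark~\ref{rmk:KS}. By (F1) it is induced by a relative correspondence $K$ from $\XX$ to $\mathcal A'=\mathcal A\times_B\mathcal A$.

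Let $n$ be the relative dimension of $\mathcal A'$ and $L$ a relatively ample class, and put
\[
\Theta={}^tK\circ L^{n-2}\circ K\in A^2(\XX\times_B\XX).
\]
Lemma~\ref{lem:inverse}, applied at a very general point, shows that $\Theta$ induces an automorphism of $\VV$. Choose a polynomial $P\in\QQ[x]$ such that $P(\Theta)\circ\Theta$ is the identity on $\VV$.

After a further finite \'etale base change, $\VV^\perp$ is spanned by classes of divisors on $\XX$. With these divisors, and with a relative $0$-cycle of degree one in place of $o$, the formula for $\pi^\tr$ defines a relative correspondence $\Pi$. It induces the projection onto $\VV$ in cohomology and the identity on each $A_0^{\rm hom}(X_b)$. The cycle
\[
\bigl(P(\Theta)\circ\Theta-\Delta\bigr)\circ\Pi
\]
is fiberwise homologically trivial. By Proposition~\ref{prop:K3} and Theorem~\ref{main2}, $P(\Theta_b)\circ\Theta_b$ therefore acts as the identity on $A_0^{\rm hom}(X_b)$ for every $b$.

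For the fiber $X_b=S$, Lemma~\ref{lem:BS} now gives
\[
\pi^\tr=\pi^\tr\circ P(\Theta_b)\circ{}^tK_b\circ L^{n-2}\circ K_b\circ\pi^\tr .
\]
So the identity of $t(S)$ factors through $h(A'_b)$. The rest of $h(S)$ is a sum of Tate motives, and motives of abelian varieties are finite-dimensional \cite{Kim}.
\end{proof}

\end{document}
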